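\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\hX}{\widehat X}

\title[Orbifold string topology by naturality]{Orbifold string topology and Hochschild cohomology: a proof by naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P50, 57R18 (primary), 16E40 (secondary)}

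\begin{document}

\begin{abstract}
Let a finite group $G$ act smoothly on a closed, connected and simply connected manifold $M$. \'Angel, Backelin and Uribe identified the integral string topology ring of the orbifold $[M/G]$ with the Hochschild cohomology ring of $C^*(M;\Z)\#G$. We give a short proof of their theorem using ordinary singular chains. An additive comparison map is obtained from acyclic models, and multiplicativity follows from its naturality.
\end{abstract}

\maketitle

\section{Introduction}

Chas and Sullivan \cite{CS} found a product on the homology of the free loop space $\LL M$ of a closed oriented manifold. Cohen and Jones \cite{CJ} described it by a Pontryagin--Thom construction on $\LL M^{-TM}$. Building on work of Jones \cite{Jones}, they identified it, for $M$ simply connected, with the product in the Hochschild cohomology of $C^*(M)$.

Lupercio, Uribe and Xicot\'encatl \cite{LUX} extended the loop product rationally to global quotients $[M/G]$. \'Angel, Backelin and Uribe \cite{ABU} then adapted the pro-spectra of \cite{GS,GW} to define an integral version. Their main theorem is a ring isomorphism
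\[
HH^*\bigl(C^*(M)\#G,\,C^*(M)\#G\bigr)\cong H_*^{\rm pro}\bigl(\LL(M\times_GEG)^{-T(M\times_GEG)}\bigr).
\]
Their proof, the only one we know in this generality, is an equivariant form of the argument of Cohen and Jones. It uses cosimplicial Thom spectra, a version of multiplicative Atiyah duality \cite{Cohen} for symmetric spectra with $G$-action, and a comparison of ring spectra with dg-rings. This method is delicate already for the trivial group: see Ungheretti \cite{Ung} for the additive part and Moriya \cite{Moriya} for the products. For the trivial group there is a second route, through the based loop space. It combines a theorem of Malm \cite{Malm}, proved with fibrewise spectra, with the Koszul duality of \cite{FMT}.

Must the two products be compared at the level of chains or spectra at all? We show that they need not be, and obtain a short proof of the isomorphism (Theorem \ref{main}).

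Here is the idea. Write $B=C^*(M)\#G$. A free $G\times G$-space $W$ with an equivariant map $(p,q)\colon W\to M\times M$ determines a $B$-bimodule $C_*(W)$ and a space $\Lambda W$ of paths from $p$ to $q$. Acyclic models provide a natural map
\[
J\colon H_*(\Lambda W)\longrightarrow \Ext^{-*}_{B^e}(B,C_*(W)),
\]
which is an isomorphism when $W$ is a finite complex. Loop multiplication by a fixed class consists of a cross product, a collapse and a concatenation, and all three can be performed on $W$. So $J$ turns it into composition on the left with a morphism of bimodules. This commutes with the action of $HH^*(B,B)$ by composition on the right. Letting $HH^*(B,B)$ act on the unit therefore defines a ring homomorphism, and Poincar\'e duality shows that it is bijective in the limit.

Several ingredients have earlier sources. The idea of acting on the class of constant loops is due to Menichi \cite{Men}. For trivial $G$ and field coefficients, he showed that with Jones's map it gives an additive isomorphism, and he conjectured that this isomorphism is multiplicative. Umkehr maps were treated as morphisms in a derived category of cochain modules by F\'elix and Thomas \cite{FT} and by Kuribayashi, Menichi and Naito \cite{KMN}. Proposition \ref{additive} is a form of the theorems of Adams \cite{Adams}, Eilenberg--Moore \cite{EM} and Jones, and its proof follows Adams's comparison with a contractible path space. Our way of prolonging paths in a collapse appears in \cite{HW}. What we believe to be new is the deduction of multiplicativity from naturality, which makes a formula for $J$ unnecessary. None of these comparison theorems, and no lemma of \cite{ABU}, is assumed.

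Section \ref{alg} contains two lemmas on Hochschild complexes. In section \ref{paths} we construct $J$, and in section \ref{string} we realize the string operations by morphisms of bimodules. The main theorem is proved in section \ref{real}, and section \ref{appl} treats free actions.

\section{Hochschild complexes of smash products}\label{alg}

Throughout, $M$ is a closed, connected and simply connected smooth manifold, and $G$ is a finite group acting smoothly on the right. No orientation hypothesis is needed. Singular chains and cochains are normalized and have integer coefficients. Differentials raise degree, $C_k$ lies in degree $-k$, and the Koszul sign rule is in force. We put
\[
A=C^*(M),\qquad B=A\#G=A\otimes\Z G,\qquad (a\otimes g)(b\otimes h)=a\,g(b)\otimes gh,
\]
where $g(b)(\sigma)=b(\sigma g)$. We fix $x_0\in M$ and a finite CW complex $M'\simeq M$ with one $0$-cell and no $1$-cells \cite[Proposition 4C.1]{Hatcher}.

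\subsection{The Hochschild complex}
For a dg-ring $R$ let $R^e=R\otimes R^{\rm op}$ and $\overline R=R/\Z1$, and let $\BAR(R)\to R$ be the normalized bar resolution. For a dg-bimodule $N$, the groups $HH^*(R,N)$ are the cohomology of
\[
CH(R,N)=\Hom_{R^e}(\BAR(R),N)=\prod_{k\ge0}\Hom(\overline R[1]^{\otimes k},N).
\]
Projection to the factor $k=0$ is a surjective chain map $\epsilon\colon CH(R,N)\to N$. We write $\Ext_{R^e}^*$ for graded morphisms in the derived category of bimodules. These are computed by any resolution $Q$ such that $\Hom_{R^e}(Q,-)$ preserves acyclicity \cite{Keller}.

Call a complex \emph{perfect} if it is chain homotopy equivalent to a bounded complex of finitely generated free abelian groups. The complex $\overline A\cong C^*(M,x_0)$ is chain homotopy equivalent to the reduced cellular cochains of $M'$. Hence $\overline A$, $A$, $\overline B$ and $B$ are perfect.

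\begin{lemma}\label{hoch}
\begin{enumerate}
\item[(i)] If $\overline R$ is contractible, then $\ker\epsilon$ is acyclic.
\item[(ii)] If $\overline R$ is perfect, then $CH(R,-)$ preserves quasi-isomorphisms, and $HH^*(R,N)=\Ext^*_{R^e}(R,N)$.
\item[(iii)] If the $A$-bimodule $N$ is perfect as a complex, then each $HH^q(A,N)$ is finitely generated. If $N=\Z$ in degree $0$, then $HH^q(A,N)=0$ for $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factors with $k\ge r$ form a subcomplex $CH^{\ge r}$, and the quotients of this filtration are the complexes $\Hom(\overline R[1]^{\otimes k},N)$. If $H^q$ of these quotients vanishes for all $k\ge r$, then $H^q(CH^{\ge r})=0$: we correct a cocycle by coboundaries one factor at a time, and the corrections converge in the product. This proves (i). It also shows that $CH(R,N)$ is acyclic when $\overline R$ is perfect and $N$ is acyclic, which gives (ii).

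In (iii), the reduced cellular cochains of $M'$ lie in degrees $\ge2$. So the $k$th quotient is equivalent to the tensor product of $N$ with a finitely generated free complex in degrees $\le-k$. This gives the vanishing statement. It also shows that, for fixed $q$ and large $r$, the group $HH^q(A,N)$ embeds in the finitely generated group $H^q(CH/CH^{\ge r})$.
\end{proof}

Thus $HH^*(B,B)=\Ext^*_{B^e}(B,B)$, a ring under composition, as in \cite{ABU}. Normalization does not affect this ring. Indeed, (ii) has the same proof for the unnormalized bar resolution. If $B'$ is built from unnormalized cochains, the ring map $B\to B'$ is a chain homotopy equivalence, hence so is $B^e\to B'^e$. Restriction is then an equivalence of derived categories taking $B'$ to $B$.

\subsection{The group action}
Let $F\to\Z$ be a free resolution over $\Z G$. For a complex $C$ of $G$-modules put $H^*(G;C)=H^*\Hom_G(F,C)$. We use the following standard facts, which do not require $C$ to be bounded.
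\begin{itemize}
\item The functor $H^*(G;-)$ preserves quasi-isomorphisms and has long exact sequences.
\item If $C\cong \Z G\otimes C'$ is induced, then $H^*(C^G)\to H^*(G;C)$ is an isomorphism (Shapiro's lemma).
\item The kernel of $\res\colon H^*(G;C)\to H^*(C)$ is killed by $|G|$ (by corestriction).
\end{itemize}
The next lemma is well known; compare \cite[\S2]{ABU}.

\begin{lemma}\label{decomp}
Let $N$ be a $B$-bimodule, on which $G$ acts by conjugation. There is a natural isomorphism
\[
\Ext^*_{B^e}(B,N)\cong H^*(G;CH(A,N)),
\]
under which the map $f\mapsto f_*(1)\in H^*(N)$ becomes $\epsilon\circ\res$.
\end{lemma}

\begin{proof}
Let $\Gamma\cong A^e\#G$ be the subring of $B^e$ generated by $A^e$ and the elements $g\otimes g^{-1}$. Then $B^e$ is free over $\Gamma$ on the elements $1\otimes g$, and $B=B^e\otimes_\Gamma A$. Hence $Q=B^e\otimes_\Gamma(F\otimes\BAR(A))$ is a resolution of $B$, and
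\[
\Hom_{B^e}(Q,N)=\Hom_G(F,CH(A,N)).
\]
This functor preserves acyclicity by Lemma \ref{hoch}(ii), so it computes $\Ext$. The last assertion follows by evaluating on the lift of $1\in B$ to $F_0\otimes A\otimes A$.
\end{proof}

\section{Paths on quotient spaces}\label{paths}

In this section we construct $J$, first ignoring the group.

\subsection{The comparison map}
Given two maps $p,q\colon W\to S$, put
\[
PW=\{(w,\gamma)\in W\times S^{I}:\gamma(0)=p(w),\ \gamma(1)=q(w)\},\qquad I=[0,1].
\]
The projection $\pi\colon PW\to W$ is a pull-back of the fibration $S^I\to S\times S$. The two cap products make $C_*(W)$ a sub-bimodule of the $C^*(W)$-bimodule $\Hom(C^*(W),\Z)$. We let $C^*(S)$ act on the left through $p^*$ and on the right through $q^*$. Then $CH(C^*(S),C_*(W))$ is a covariant functor of the diagram $W\rightrightarrows S$.

For a space $Y$, we map $Y\times W$ to $S$ through the second factor, so that $P(Y\times W)=Y\times PW$. The shuffle map
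\[
\times\colon C_*(Y)\otimes C_*(W)\to C_*(Y\times W)
\]
is a map of $C^*(S)$-bimodules. This holds because it is a map of coalgebras \cite[\S17]{EM}, and its composite with the projection to $C_*(W)$ is the augmentation of $C_*(Y)$ tensored with the identity.

\begin{lemma}\label{models}
There is a natural chain map
\[
j\colon C_*(PW)\to CH(C^*(S),C_*(W))\qquad\text{with}\qquad \epsilon j=\pi_*.
\]
The two maps $C_*(Y)\otimes C_*(PW)\to CH(C^*(S),C_*(Y\times W))$ that send $z\otimes y$ to $j(z\times y)$ and to $(z\times-)\circ j(y)$ are naturally chain homotopic.
\end{lemma}

\begin{proof}
We use acyclic models \cite{EML} in the following form. Let $\Phi_*$ be a functor to chain complexes, zero for $*<0$, such that each $\Phi_k$ is a direct summand of a functor free on a set of models. If a natural surjection of complexes $T\to T'$ has acyclic kernel on the models, then every natural chain map $\Phi\to T'$ lifts to $T$, uniquely up to natural homotopy.

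Take as models the diagrams $\Delta^k\rightrightarrows\Delta^k\times I$ given by the two ends. A morphism from this diagram to $W\rightrightarrows S$ is exactly a singular $k$-simplex of $PW$. Normalized chains are a natural summand of all chains, so $\Phi=C_*(PW)$ is as required. Since $\Delta^k\times I$ is contractible, $\ker\epsilon$ is acyclic on the models by Lemma \ref{hoch}(i). Let $j$ be a lift of $\pi_*$ through $\epsilon$.

For the second assertion use the models $(\Delta^i;\Delta^k\rightrightarrows\Delta^k\times I)$. Both maps lift $z\otimes y\mapsto z\times\pi_*y$, so they are naturally homotopic.
\end{proof}

By naturality, $j$ and the homotopy pass to pairs of spaces. From now on $S=M$, and we often denote a pair by a single letter.

\begin{proposition}\label{additive}
For every finite CW pair $W$ over $M\times M$, the map $j\colon C_*(PW)\to CH(A,C_*(W))$ is a quasi-isomorphism.
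\end{proposition}

\begin{proof}
Let $h_*(W)$ be the homology of the cone of $j$. It has exact sequences of triples, since the sequences of singular chains split as graded groups. It satisfies excision, and it inverts maps over $M\times M$ that are homotopy equivalences of the underlying spaces. These two properties hold for the source of $j$ because $\pi$ is a pulled-back fibration, and for the target by Lemma \ref{hoch}(ii).

As $M\times M$ is path connected, the groups $h_i=h_i(\mathrm{point})$ are therefore independent of the point, up to isomorphism. The usual induction with hemispheres gives
\begin{equation}\label{cell}
h_i(W'\cup e^s,W')\cong h_i(D^s,S^{s-1})\cong h_{i-s}.
\end{equation}
So it suffices to prove that all the $h_i$ vanish. Those with $i<0$ do, by Lemma \ref{hoch}(iii).

Consider $W=M$, with $p$ the identity and $q$ constant at $x_0$. Then $PW$ is contractible. The biduality map $C_*(M)\to\Hom(A,\Z)$ is a quasi-isomorphism of bimodules, where $A$ acts on the right through evaluation at $x_0$. The complex $CH(A,\Hom(A,\Z))$ is dual to the one-sided bar resolution $\BAR(A)\otimes_A\Z$, which is chain homotopy equivalent to $\Z$. Thus the source and the target of $j$ both have homology $\Z$, in degree $0$. Since $\epsilon j=\pi_*$ is an isomorphism on $H_0$, so is $j$. Hence $h_*(M)=0$, and $h_*(M')=0$ for the induced map $M'\to M\times M$.

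Suppose that $t$ is the least integer with $h_t\neq0$. Apart from its $0$-cell $e^0$, all cells of $M'$ have dimension at least $2$, so $h_{t+1}(M',e^0)=0$ by \eqref{cell}. Then $h_t$ embeds in $h_t(M')=0$, a contradiction.
\end{proof}

\subsection{Dividing by the group}

\begin{definition}
A \emph{span} is a pair $W$ of metrizable spaces with a free right $G\times G$-action and an equivariant map $(p,q)\colon W\to M\times M$. Morphisms are equivariant maps over $M\times M$. A span is \emph{finite} if it receives a morphism from a finite free $G\times G$-CW pair which is a homotopy equivalence on both members. We put $\Lambda W=PW/G$, where $(w,\gamma)g=(w(g,g),\gamma g)$.
\end{definition}

The rule $g\cdot c\cdot h=c\,(g^{-1},h)$ extends the $A$-bimodule structure of $C_*(W)$ to a $B$-bimodule structure. The map $j$ is $G$-equivariant, because it is natural. Sending a simplex to the sum of its lifts gives the transfer $\tr\colon C_*(\Lambda W)\cong C_*(PW)^G$. Using Lemma \ref{decomp}, we define
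\[
J\colon H_*(\Lambda W)\xrightarrow{\ \tr\ }H^{-*}(G;C_*(PW))\xrightarrow{\ j\ }H^{-*}(G;CH(A,C_*(W)))=\Ext^{-*}_{B^e}(B,C_*(W)).
\]
This map is natural in $W$. Since $\epsilon j=\pi_*$, it satisfies
\begin{equation}\label{value}
J(y)_*(1)=\pi_*\tr(y)\in H_*(W).
\end{equation}

\begin{theorem}\label{Jiso}
If $W$ is a finite span, then $J$ is an isomorphism and each $H_i(\Lambda W)$ is finitely generated.
\end{theorem}

\begin{proof}
The second arrow in $J$ is an isomorphism by Proposition \ref{additive}. For the first arrow and for finite generation, exact sequences and excision reduce us to one orbit of cells, $W=(D^s,S^{s-1})\times G\times G$. Put $W_1=(D^s,S^{s-1})\times G\times\{1\}$. Then $PW$ is the disjoint union of the $G$-translates of $PW_1$. So $C_*(PW)$ is induced, and the first arrow is an isomorphism by Shapiro's lemma. Moreover $H_i(\Lambda W)=H_i(PW_1)\cong HH^{-i}(A,C_*(W_1))$ is finitely generated by Lemma \ref{hoch}(iii).
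\end{proof}

\section{String operations as morphisms of bimodules}\label{string}

We recall the ring defined in \cite[\S5]{ABU}, and then show that its operations can be carried out on spans.

\subsection{The string topology ring}\label{defn}
For a vector bundle $\xi$ on $Y$, write $Y^\xi$ for the pair $(\xi,\xi\setminus Y)$. Pull-backs of $\xi$ keep the same name.

Let $E\to X$ be a fibration and $\xi$ a vector bundle on $X$. Let $X'\subset X$ be closed, with a tubular neighbourhood $U$ homeomorphic to a vector bundle $\eta$ on $X'$. Write $E'$ and $E_U$ for the parts of $E$ over $X'$ and $U$. In homology, the Pontryagin--Thom \emph{collapse} is the composite
\begin{equation}\label{collapse}
H_*(E^\xi)\to H_*(\xi,\xi\setminus E')\xleftarrow{\ \cong\ }H_*(\xi|_{E_U},\xi|_{E_U}\setminus E')\to H_*(E'^{\,\xi\oplus\eta}).
\end{equation}
The last arrow comes from a fibrewise equivalence between $E_U$ and the pull-back of $E'$ to $U$ which, over $X'$, is fibre homotopic to the identity. Any two such equivalences are fibre homotopic, since $U$ deformation retracts onto $X'$. We may therefore use transport along the rays of $\eta$.

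Let $E_1\subset E_2\subset\cdots$ be nonempty closed manifolds with free smooth $G$-actions, each an invariant submanifold of the next, whose union $EG$ is contractible. Put
\[
P_GM=\{(\gamma,g)\in M^I\times G:\gamma(1)=\gamma(0)g\},\qquad(\gamma,g)k=(\gamma k,k^{-1}gk),
\]
\[
X_n=(M\times E_n)/G,\qquad L_n=(P_GM\times E_n)/G,\qquad e_t[\gamma,g,\lambda]=[\gamma(t),\lambda]\in X_n.
\]
Embed $X_n$ in $\R^m$ with normal bundle $\nu$, taking $m$ even so that suspensions introduce no signs. Then
\[
H_*(L_n^{-TX_n})=H_{*+m}(L_n^{e_0^*\nu}).
\]
The product $a\bullet y$ is obtained from $a\times y$ in two steps. First one collapses along the diagonal for the fibration $e_1\times e_0\colon L_n\times L_n\to X_n\times X_n$. Then one concatenates,
\[
([\phi,g,\lambda],[\psi,h,\lambda])\longmapsto[\phi*\psi,gh,\lambda]\qquad(\phi(1)=\psi(0)),
\]
and desuspends using $\nu\oplus TX_n=\R^m$. Bundles pulled back along the various $e_t$ are identified by the homotopy $t\mapsto e_t$.

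The unit $1_n$ is the image under the constant loops of the fundamental class in $H_0(X_n^{-TX_n})$, the class of the collapse of $S^m$ onto the Thom space of $\nu$. Collapsing along $X_n\subset X_{n+1}$ gives unital ring maps
\[
\rho_n\colon H_*(L_{n+1}^{-TX_{n+1}})\to H_*(L_n^{-TX_n}).
\]
We shall use the identities $a\bullet1_n=a$ and $\rho_n(1_{n+1})=1_n$. Both come from the fact that a composite of collapses is a collapse. For the first, the embedding in question is the graph $L_n\to L_n\times\R^m$ of $e_1$, which is isotopic to the zero section.

\begin{definition}[\cite{ABU}]
The string topology ring of $[M/G]$ is the graded ring
\[
H_*^{\rm pro}\bigl(\LL(M\times_GEG)^{-T(M\times_GEG)}\bigr)=\varprojlim_nH_*(L_n^{-TX_n}).
\]
\end{definition}

The spans that produce these groups are $\hX_n=M\times G\times E_n$, with
\[
(x,h,\lambda)(k,l)=(xk,k^{-1}hl,\lambda k),\qquad p(x,h,\lambda)=x,\qquad q(x,h,\lambda)=xh.
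\]
The action is free with quotient $X_n$. We have $P\hX_n=P_GM\times E_n$, so $\Lambda\hX_n=L_n$ and $\Lambda(\hX_n^\nu)=L_n^{e_0^*\nu}$. The span $\hX_n^\nu$ is finite, as one sees by lifting a triangulation of the disc bundle of $\nu$ over $X_n$. Let $N_n$ be the $B$-bimodule $C_{*+m}(\hX_n^\nu)$. Theorem \ref{Jiso} gives isomorphisms of finitely generated groups
\begin{equation}\label{Jn}
J\colon H_{-q}(L_n^{-TX_n})\xrightarrow{\ \cong\ }\Ext^q_{B^e}(B,N_n).
\end{equation}

\subsection{Algebraic operations}

\begin{definition}
Let $W$ and $W'$ be spans. A homomorphism $\varphi\colon H_*(\Lambda W)\to H_{*+k}(\Lambda W')$ is \emph{algebraic} if there is an $f\in\Ext^{-k}_{B^e}(C_*(W),C_*(W'))$ with $J(\varphi y)=f\circ J(y)$ for all $y$. We say that $f$ \emph{realizes} $\varphi$.
\end{definition}

Composites of algebraic maps are algebraic. So is $\varphi^{-1}$ when both $\varphi$ and $f$ are invertible.

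\begin{lemma}\label{ops}
The following maps are algebraic.
\begin{enumerate}
\item[(a)] The map induced by a morphism of spans, and its inverse when the morphism is an excision or a homotopy equivalence of the underlying pairs.
\item[(b)] The cross product $H_*(\Lambda W)\to H_{*+k}(\Lambda(Y\times W))$ with a class $z\in H_k(Y)$, for any metrizable pair $Y$ with trivial action. In particular, suspension isomorphisms and their inverses.
\item[(c)] The map induced by
\[
[w,\gamma]\longmapsto[\theta(w),\ p_\bullet(w)*\gamma*q_\bullet(w)^{-1}],
\]
where $\theta\colon W\to W'$ is a $G\times G$-map and $(p_t,q_t)$ is an equivariant homotopy from $(p'\theta,q'\theta)$ to $(p,q)$. Here $p_\bullet(w)$ and $q_\bullet(w)$ are the tracks of $w$.
\item[(d)] The collapse $H_*(\Lambda V^\xi)\to H_*(\Lambda Z^{\xi\oplus\eta})$, where $\xi$ is an equivariant vector bundle on a span $V$, and $Z\subset V$ is closed and invariant with an equivariant tubular neighbourhood $U\cong\eta$.
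\end{enumerate}
In {\rm(d)} the realizing morphism induces on homology the collapse $H_*(V^\xi)\to H_*(Z^{\xi\oplus\eta})$.
\end{lemma}

\begin{proof}
Part (a) is the naturality of $J$. In (b), choose a cycle representing $z$; then $z\times-$ is a closed map of $B$-bimodules. It realizes the cross product, because the transfer commutes with $z\times-$ and the homotopy of Lemma \ref{models} is $G$-equivariant by naturality.

For (c), make $W\times I$ a span by means of $(p_t,q_t)$. The inclusions $i_0,i_1$ of its ends are morphisms and homotopy equivalences. The end $W\times1$ is the span $W$, and $\theta$ is a morphism from the end $W\times0$ to $W'$. Slide $(w,1)$ down to $(w,0)$, prolonging $\gamma$ by the tracks on the way. This shows that the map in (c) is $\theta_*\,i_{0*}^{-1}\,i_{1*}$, which is algebraic by (a). Its realizing morphism induces $\theta_*$ on homology.

For (d), the first two arrows of \eqref{collapse} are induced by the morphisms of spans
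\[
V^\xi\to(\xi,\xi\setminus Z)\leftarrow(\xi|_U,\xi|_U\setminus Z),
\]
the second of which is an excision. The last arrow is transport along rays. This is the case of (c) in which $\theta$ is the homeomorphism $\xi|_U\cong\xi|_Z\oplus\eta$ and $(p_t,q_t)=(p,q)(tu)$ over a point $u\in U\cong\eta$. The final assertion follows from this description.
\end{proof}

\begin{proposition}\label{linear}
For each homogeneous $a\in H_*(L_n^{-TX_n})$, the map $y\mapsto a\bullet y$ is algebraic. The map $\rho_n$ is realized by a morphism $r_n\colon N_{n+1}\to N_n$ which induces on homology the collapse along $\hX_n\subset\hX_{n+1}$.
\end{proposition}

\begin{proof}
For $\rho_n$ apply Lemma \ref{ops}(d) to $\hX_n\subset\hX_{n+1}$, and use (a) and (b) for the stable identification of normal bundles.

For the product, let $V=L_n\times\hX_n$, a span through its second factor, so that $\Lambda V=L_n\times L_n$. The map $y\mapsto a\times y\in H_*(\Lambda V^{\nu\times\nu})$ is algebraic by (b).

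Let $Z\subset V$ be the preimage of the graph of $e_1$ in $L_n\times X_n$. The tubular neighbourhood $(x,v)\mapsto(x,\exp_xv)$ of the diagonal of $X_n$ pulls back to an equivariant tubular neighbourhood of $Z$, with $\eta=e_1^*TX_n$. The space $\Lambda Z$ consists of the composable pairs in $L_n\times L_n$. So the collapse that defines the product is algebraic by (d).

It remains to treat concatenation. The points of $Z$ can be written uniquely as
\[
\bigl([\phi,g,\lambda],\,(\phi(1),h,\lambda)\bigr),\qquad(\phi,g)\in P_GM,\quad h\in G,\quad\lambda\in E_n.
\]
In these coordinates $(\phi,g,h,\lambda)(k,l)=(\phi k,k^{-1}gk,k^{-1}hl,\lambda k)$. Define
\[
\theta\colon Z\to\hX_n,\quad\theta(\phi,g,h,\lambda)=(\phi(0),gh,\lambda),\qquad(p_t,q_t)=(\phi(t),\phi(1)h).
\]
Both are equivariant. Since $\phi(0)gh=\phi(1)h$, the homotopy runs from $(p\theta,q\theta)$ to the structure map of $Z$. The map in (c) sends the pair $([\phi,g,\lambda],[\psi,h,\lambda])$ to $[\phi*\psi*\mathrm{const},gh,\lambda]$, which is concatenation up to reparametrization.

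The bundle identification in the definition of the product uses only $\nu\oplus TX_n=\R^m$ and the path $t\mapsto[\phi(t),\lambda]$. It is thus pulled back from an equivariant isomorphism $(\nu\times\nu)|_Z\oplus\eta\cong\R^m\oplus\theta^*\nu$ over $Z$. Hence (c) applies to the induced map of pairs
\[
Z^{(\nu\times\nu)\oplus\eta}\to(\R^m,\R^m\setminus0)\times\hX_n^\nu,
\]
and we desuspend by (b).
\end{proof}

\section{Realization of $HH^*(C^*(M)\#G,C^*(M)\#G)$}\label{real}

Let $u_n=J(1_n)$, a morphism $B\to N_n$ in the derived category of bimodules. Since $\rho_n(1_{n+1})=1_n$, we have $r_nu_{n+1}=u_n$. By \eqref{Jn} we can define
\[
D_n\colon HH^*(B,B)\to H_{-*}(L_n^{-TX_n})\qquad\text{by}\qquad J(D_n\alpha)=u_n\circ\alpha,
\]
and then $\rho_nD_{n+1}=D_n$.

\begin{lemma}\label{ring}
Each $D_n$ is a unital ring homomorphism.
\end{lemma}

\begin{proof}
Clearly $D_n1=1_n$. Let $f$ realize left multiplication by $D_n\alpha$, as in Proposition \ref{linear}. Then
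\[
f\circ u_n=J(D_n\alpha\bullet1_n)=J(D_n\alpha)=u_n\circ\alpha,
\]
and therefore
\[
J(D_n\alpha\bullet D_n\beta)=f\circ u_n\circ\beta=u_n\circ\alpha\circ\beta=J(D_n(\alpha\beta)).\qedhere
\]
\end{proof}

\begin{lemma}\label{duality}
The $u_n$ induce an isomorphism $H^*(B)\cong\varprojlim H^*(N_n)$, and $\limone H^*(N_n)=0$.
\end{lemma}

\begin{proof}
The fundamental class of $X_n$ lifts to a $G\times G$-invariant class $\sum_g[M\times\{g\}\times E_n]$ in $H^0(N_n)=H_m(\hX_n^\nu)$. Cap product with it is the Poincar\'e--Lefschetz duality isomorphism $H^*(\hX_n)\cong H^*(N_n)$ of the disc bundle of $\nu$, which is oriented by $\nu\oplus TX_n=\R^m$. Under this duality the collapse $r_{n*}$ corresponds to restriction from $\hX_{n+1}$ to $\hX_n$.

By \eqref{value}, $u_{n*}(1)=[M\times\{1\}\times E_n]$. As $u_{n*}$ is $H^*(B)$-bilinear,
\[
u_{n*}(a\otimes g)=p^*a\cap[M\times\{g\}\times E_n].
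\]
So if we identify $H^*(B)$ with $H^*(M\times G)$, then $u_{n*}$ is the pull-back along the projection $\hX_n\to M\times G$. The union of the $\hX_n$ is $M\times G\times EG\simeq M\times G$, and Milnor's exact sequence \cite{Milnor} reads
\[
0\to\limone H^{*-1}(N_n)\to H^*(B)\to\varprojlim H^*(N_n)\to0.
\]
The right-hand map is injective because each projection has a section.
\end{proof}

\begin{theorem}\label{main}
Let a finite group $G$ act smoothly on a closed, connected and simply connected manifold $M$. The maps $D_n$ define an isomorphism of graded rings, with integer coefficients,
\[
HH^*\bigl(C^*(M)\#G,\,C^*(M)\#G\bigr)\xrightarrow{\ \cong\ }H_{-*}^{\rm pro}\bigl(\LL(M\times_GEG)^{-T(M\times_GEG)}\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{ring}, $D=(D_n)$ is a ring homomorphism. To see that it is bijective, form a triangle
\[
N_\infty\to\prod_nN_n\xrightarrow{\ 1-r\ }\prod_nN_n
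\]
in the derived category of bimodules. For every bimodule $C$ it gives exact sequences
\[
0\to\limone\Ext_{B^e}^{q-1}(C,N_n)\to\Ext_{B^e}^q(C,N_\infty)\to\varprojlim\Ext_{B^e}^q(C,N_n)\to0.
\]
Taking $C=B$, we see that the $u_n$ lift to a morphism $u\colon B\to N_\infty$. Taking $C=B^e$ and using Lemma \ref{duality}, we see that $u$ is an isomorphism. By \eqref{Jn}, the sequence for $C=B$ now becomes
\[
0\to\limone H_{1-q}(L_n^{-TX_n})\to HH^q(B,B)\xrightarrow{\ D\ }\varprojlim H_{-q}(L_n^{-TX_n})\to0.
\]

It remains to show that $\ker D=0$. For any tower $T_n$ of finitely generated abelian groups, $\limone T_n$ is divisible: the functor $\limone$ is right exact and vanishes on the towers of finite groups $T_n/kT_n$, $k\ge1$. So $\ker D$ is divisible. By Lemma \ref{decomp} we have a restriction map
\[
HH^q(B,B)=H^q(G;CH(A,B))\xrightarrow{\ \res\ }HH^q(A,B).
\]
Its target is finitely generated by Lemma \ref{hoch}(iii), so it vanishes on the divisible group $\ker D$. Hence $\ker D$ is killed by $|G|$. Being divisible, it is zero.
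\end{proof}

\section{Application to free actions}\label{appl}

The argument also gives directly the following consequence, drawn in \cite[\S6]{ABU}. For the trivial group it is the ring isomorphism of Cohen and Jones, over the integers.

\begin{cor}
Let $X$ be a closed, connected and oriented manifold with finite fundamental group $G$ and universal cover $M$. There is an isomorphism of graded rings
\[
HH^*\bigl(C^*(M)\#G,\,C^*(M)\#G\bigr)\cong H_{-*}(\LL X^{-TX}).
\]
\end{cor}

\begin{proof}
The freeness of the action on $E_n$ was used only to make the action on $M\times E_n$ free. Here $G$ acts freely on $M$, so we may take every $E_n$ to be a point. Then $X_n=X$ and $L_n=\LL X$, and the tower is constant.
\end{proof}

\end{document}
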